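\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\set}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{All coherent GKK matrices have positive spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Attempts to treat positive definite, totally positive, and $M$-matrices in one theory have centred on four properties:
\begin{description}
\item{(A)} the principal minors are positive,
\item{(B)} symmetrically placed almost principal minors agree in sign,
\item{(C)} the least real eigenvalue is monotone on principal submatrices,
\item{(D)} the matrix is positive stable.
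\end{description}
Holtz showed that (A), (B), (C) together do not give (D). We consider two further properties:
\begin{description}
\item{(B$^*$)} the sign of each almost principal minor is the product of a sign attached to its row set and a sign attached, by the same rule, to its column set,
\item{(E)} the spectrum is real and positive after every positive scaling of the rows.
\end{description}
We prove that
\begin{description}
\item (A), (B$^*$) $\Longrightarrow$ (C), (D), (E),
\item (A), (B$^*$) $\Longleftrightarrow$ (E) holds for all nearby real matrices,
\item (E) $\Longrightarrow$ up to diagonal similarity, the matrix is Hermitian or has (B$^*$), provided no minor vanishes.
\end{description}
This determines all matrices with property (E) and without vanishing minors. We also show that the half of (B$^*$) which $M$-matrices possess does not imply (D).
\end{abstract}

\section{Definitions and notation}

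For $A\in\C^{n\times n}$ and $\alpha,\beta\subseteq\set n:=\{1,\dots,n\}$, write $A(\alpha,\beta)$ for the submatrix with rows $\alpha$ and columns $\beta$, taken in increasing order, and $A[\alpha,\beta]$ for its determinant when it is square. We abbreviate $A(\alpha):=A(\alpha,\alpha)$ and $A[\alpha]:=A[\alpha,\alpha]$, and put $A[\emptyset]:=1$. The \emph{dispersal} of the minor $A[\alpha,\beta]$ is $\#(\alpha\setminus\beta)$ \cite{HS}. Minors of dispersal one are \emph{almost principal}. A matrix is \emph{totally positive} if all its minors are positive, a \emph{$P$-matrix} if its principal minors are positive, and \emph{stable} if its eigenvalues have positive real parts.

A $P$-matrix is \emph{GKK} if
\begin{equation}\label{ss}
A[\alpha,\beta]\,A[\beta,\alpha]\ge0
\end{equation}
for all minors of dispersal one. It is \emph{strict GKK} if these inequalities are strict, and \emph{sign-symmetric} if Eq.~(\ref{ss}) holds for every dispersal. A $P$-matrix is a \emph{$\tau$-matrix} if every nonempty $A(\alpha)$ has a real eigenvalue and the least one, $l(A(\alpha))$, does not increase when $\alpha$ is enlarged.

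Carlson \cite{C} proved that sign-symmetric $P$-matrices are stable and conjectured the same for GKK matrices. Related conjectures for $\tau$-matrices are due to Engel and Schneider \cite{ES}, Varga \cite{V}, and Hershkowitz \cite{H}. Holtz \cite{Ho} refuted all of them. Holtz and Schneider \cite{HS} then asked what has to be added to restore stability, and in particular whether strictness is enough. These problems go back to Taussky's request \cite{T} for a common explanation of the parallel theorems on positive and on positive definite matrices. One such theorem is the reality of the spectrum of totally positive and of positive definite matrices.

Conditions on signs of minors do not distinguish $A$ from $DA$, where $D$ is a positive diagonal matrix. So the spectral property that matches them is the following. Call $A$ \emph{$D$-positive} if all eigenvalues of $DA$ are real and positive for every such $D$; see the survey \cite{Ku2} for this and related notions. Hermitian positive definite matrices are $D$-positive, and so are totally positive matrices, by the theorem of Gantmacher and Krein \cite{GK}. The latter theorem has been extended in two directions. Kotelyanskii \cite{Ko} showed that only the minors of dispersal at most one need to be positive. Kushel \cite{Ku1} allowed other signs, but required each compound matrix to be \emph{positive up to signs}. By this we mean that the matrix $(b_{ij})$ satisfies $\varepsilon_i\varepsilon_jb_{ij}>0$ for all $i,j$ and some $\varepsilon_i=\pm1$. Her condition involves minors of every dispersal. To our knowledge, no converse to these theorems has been proved.

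Call a real matrix $A$ \emph{coherent} if there are signs $\chi(\alpha)=\pm1$, $\alpha\subseteq\set n$, such that
\begin{equation}\label{coh}
\chi(\alpha)\chi(\beta)\,A[\alpha,\beta]>0\qquad\text{for all minors of dispersal at most one.}
\end{equation}
Kotelyanskii's hypothesis is the case $\chi\equiv1$. Call a real $P$-matrix \emph{half coherent} if $A(\alpha)^{-1}$ is positive up to signs for every nonempty $\alpha$. Coherent matrices are half coherent, by the cofactor formula for the inverse. So are the nonsingular $M$-matrices without zero entries. Both classes are open and invariant under $A\mapsto DA$.

For disjoint $\gamma,\delta\subseteq\set n$, the \emph{section} of a $P$-matrix $A$ on $\delta$ given $\gamma$ is the Schur complement
$$A(\delta)-A(\delta,\gamma)A(\gamma)^{-1}A(\gamma,\delta).$$
For a matrix $S=(s_{ij})$ of order three, put $c(S):=s_{12}s_{23}s_{31}$.

\begin{theorem}\label{t1}
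For a real square matrix $A$, the following are equivalent.
\begin{description}
\item{\rm(i)} $A$ is coherent.
\item{\rm(ii)} $A$ is strict GKK, and $c(S)>0$, $c(S^{-1})>0$ for every section $S$ of order three.
\item{\rm(iii)} Every real matrix sufficiently close to $A$ is $D$-positive.
\end{description}
If they hold, then $DA$ is a GKK $\tau$-matrix with distinct positive eigenvalues for every positive diagonal $D$.
\end{theorem}

\begin{theorem}\label{t2}
Let $A$ be a complex square matrix with no vanishing minor of dispersal at most two. Then $A$ is $D$-positive if and only if it is diagonally similar to a Hermitian positive definite matrix or to a coherent matrix.
\end{theorem}

\begin{theorem}\label{t3}
Every half coherent matrix is a strict GKK $\tau$-matrix, but some half coherent matrices are not stable.
\end{theorem}

By Theorem~\ref{t1}, the conjectures of Carlson and Varga become true when the signs of the almost principal minors are required to be coherent, and no weaker open condition gives $D$-positivity. Theorem~\ref{t2} answers Taussky's question about real spectra for classes invariant under row scaling: away from vanishing minors, Hermitian symmetry and coherence are the only two causes. Theorem~\ref{t3} shows that the natural way to admit $M$-matrices as well fails, and gives a negative answer to Problem~1a of \cite{HS}. We do not classify the $D$-positive matrices with vanishing minors. Some restriction is needed in Theorem~\ref{t2}, since direct sums of $D$-positive matrices are $D$-positive.

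Below we first show that coherence is sufficient, by moving a hypothetical multiple eigenvalue into a section of smaller order. We then show that a single incoherent section of a $D$-positive matrix as in Theorem~\ref{t2} forces the whole matrix to be symmetric, up to diagonal similarity. The counterexample comes last. Sign patterns of almost principal minors of symmetric matrices are studied in \cite{BDKS} under the name of oriented gaussoids.

In what follows, $\gamma+i$ stands for $\gamma\cup\{i\}$, and $X=\diag(x)$, $Y=\diag(y)$. Two sets of the same size are \emph{adjacent} if they differ by the exchange of one element.

\section{Sufficiency}

By Sylvester's identity, the section $S$ of $A$ on $\delta$ given $\gamma$ has the minors
\begin{equation}\label{syl}
S[\alpha,\beta]=\eta(\alpha)\eta(\beta)\,\frac{A[\gamma\cup\alpha,\gamma\cup\beta]}{A[\gamma]},\qquad\alpha,\beta\subseteq\delta,
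\end{equation}
where $\eta(\alpha)$ is the sign of the permutation that sorts the list $(\gamma,\alpha)$. Hence the sections of a coherent matrix are coherent. A coherent $S$ and its inverse are positive up to signs, so (i) implies (ii).

We show next that (ii) implies (i). Fix $k$. For adjacent $k$-sets, the sign $s(\alpha,\beta):=\sgn A[\alpha,\beta]$ is nonzero and symmetric. The product of $s$ over the three sides of a triangle
\begin{equation}\label{tri}
\gamma+i,\ \ \gamma+j,\ \ \gamma+l\qquad\text{or}\qquad\gamma+i+j,\ \ \gamma+i+l,\ \ \gamma+j+l
\end{equation}
equals $1$. Indeed, by Eq.~(\ref{syl}) it is the sign of $c(S)$ or of $c(S^{-1})$, where $S$ is the section on $\{i,j,l\}$ given $\gamma$. We construct $\chi$ on $k$-sets by induction on $n$; this is a simple case of Maurer's homotopy theorem \cite{Ma}. There is nothing to do if $k=0$ or $k=n$. Otherwise, let $\chi$ be already defined on the $k$-subsets of $\set{n-1}$. For $\gamma\subseteq\set{n-1}$ of size $k-1$, choose $i\in\set{n-1}\setminus\gamma$ and put
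$$\chi(\gamma+n):=\chi(\gamma+i)\,s(\gamma+i,\gamma+n).$$
The triangles of the first kind show that the choice of $i$ is immaterial. So Eq.~(\ref{coh}) holds when at most one of $\alpha,\beta$ contains $n$. If $\gamma+n$ and $\gamma'+n$ are adjacent, they form a triangle of the second kind with $\gamma\cup\gamma'\subseteq\set{n-1}$, and Eq.~(\ref{coh}) follows for them too.

Now let $A$ be half coherent. For adjacent $\alpha,\beta$, the left side of Eq.~(\ref{ss}) is a positive multiple of the product of two symmetrically placed entries of $A(\alpha\cup\beta)^{-1}$. So $A$ is strict GKK. The real eigenvalues of a $P$-matrix are positive, so Perron's theorem gives $l(A(\alpha))=1/\varrho$, where $\varrho$ is the spectral radius of $A(\alpha)^{-1}$. For $i\in\alpha$ and $0\le\lambda<1/\varrho$,
$$\frac{\det(A(\alpha\setminus\{i\})-\lambda I)}{\det(A(\alpha)-\lambda I)}=\sum_{k\ge0}\lambda^k\bigl(A(\alpha)^{-k-1}\bigr)_{ii}>0.$$
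Thus $A(\alpha\setminus\{i\})$ has no real eigenvalue below $l(A(\alpha))$, and $A$ is a $\tau$-matrix.

We come to the main step: \emph{a coherent matrix has distinct positive eigenvalues.} As coherence is open and invariant under $A\mapsto DA$, this will also show that (i) implies (iii). The proof is by induction on the order $n$. If $n\le3$, apply Perron's theorem to $A$ and to $A^{-1}$. The eigenvalues of largest and of smallest modulus are positive and simple. The remaining eigenvalue, if there is one, is therefore real, positive, and different from them.

Let $n\ge4$. On the cube $[0,1]^n$ define
$$F(p):=\det\bigl((I-\diag p)A-\diag p\bigr),\qquad G(p):=\sum_{i=1}^np_i(1-p_i)\frac{\partial F}{\partial p_i}(p).$$
The polynomial $F$ is affine in each variable and depends only on the principal minors of $A$. In the open cube, use the coordinates $x_i:=p_i/(1-p_i)>0$, and put
$$q_x(t):=\det(A-tX).$$
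Then $F(p)=q_x(1)\prod_i(1-p_i)$. Since $p_i(1-p_i)\,\partial/\partial p_i=x_i\,\partial/\partial x_i$, at a zero of $F$ we also have $G(p)=q_x'(1)\prod_i(1-p_i)$. So the common zeros of $F$ and $G$ in the open cube are the points at which $1$ is a multiple eigenvalue of $X^{-1}A$.

Consider a proper face of the cube. Let $\gamma$ be the set of coordinates equal to $0$ on it, and $\delta$ the set of free coordinates. If $\delta=\emptyset$, then $F=\pm A[\gamma]\ne0$. Otherwise, $F$ and $G$ restrict to $\pm A[\gamma]$ times the corresponding polynomials of the section on $\delta$ given $\gamma$. This section is coherent and has smaller order. By the induction hypothesis,
\begin{equation}\label{bd}
F\text{ and }G\text{ have no common zero on the boundary of }[0,1]^n.
\end{equation}
Hence the set $\Phi$ of their common zeros is a compact subset of the open cube. Let $r$ be the maximum of $x_1/x_2$ on $\Phi$, with $r:=0$ if $\Phi=\emptyset$, and let
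$$U:=\{x>0:\ x_1/x_2>r\}.$$

For $x\in U$, the polynomial $q_x$ has degree $n$. It has no root $t\le0$, since $A$ is a $P$-matrix. It has no multiple root $t>0$, since $tx\in U$. So the number of its real roots is locally constant, hence constant, on the convex set $U$. To find this number, use the scaling of Fisher and Fuller \cite{FF}: take $x_i=\epsilon^i$ with small $\epsilon>0$. This point lies in $U$. At $t=\epsilon^{-k-1/2}$, $0\le k\le n$, the sum
$$q_x(t)=\sum_{\alpha\subseteq\set n}A[\alpha]\prod_{i\notin\alpha}(-tx_i)$$
is dominated by the term with $\alpha=\{k+1,\dots,n\}$ and has the sign $(-1)^k$. So $q_x$ has $n$ distinct positive roots for all $x\in U$. If $\Phi=\emptyset$, we are done.

Suppose that $\Phi\neq\emptyset$, and let $p^*\in\Phi$, with coordinates $x^*$, be a point where the maximum is attained. By continuity, $q_x$ has only real roots for all $x>0$ with $x_1/x_2=r$. Changing $x_3^*$ by a small amount $s$, of either sign, therefore produces a real-rooted polynomial
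$$q_{x^*}(t)+s\,h(t),\qquad h(t):=-t\,(A-tX^*)[\set n\setminus\{3\}].$$
The root $t=1$ of $q_{x^*}$ has multiplicity $m\ge2$. If $h(1)\neq0$, then the $m$ roots of $q_{x^*}+sh$ near $1$ satisfy $(t-1)^m=(\kappa+o(1))s$ with a real $\kappa\ne0$, and they are not all real when $\kappa s<0$. Hence $h(1)=0$.

So the singular matrix $A-X^*$ has a vanishing $(3,3)$ cofactor. If its kernel has dimension at least two, it contains a nonzero vector whose third coordinate is zero. If the kernel has dimension one, the adjugate is the product of a right and a left null vector, and one of the two has third coordinate zero. Transposing $A$ does not change $F$. We may therefore assume that
\begin{equation}\label{node}
Av=X^*v,\qquad v\in\R^n\setminus\{0\},\qquad v_3=(Av)_3=0.
\end{equation}

Let $L:=\{w\in\R^n:w_3=(Aw)_3=0\}$, so that $\dim L\ge n-2\ge2$. Call a point $p'=(p_l)_{l\ne3}\in[0,1]^{n-1}$ \emph{nodal} if some nonzero $w\in L$ satisfies
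\begin{equation}\label{nodal}
(1-p_l)(Aw)_l=p_lw_l\qquad\text{for all }l\ne3.
\end{equation}
If $p'$ is nodal, then $F$ vanishes on the whole segment over $p'$ on which $p_3$ runs through $[0,1]$. On this segment $\partial F/\partial p_3=0$, so $G$ is an affine function of $p_3$ there. By Eq.~(\ref{bd}), the product
$$g(p'):=G|_{p_3=0}\cdot G|_{p_3=1}$$
is nonzero at every nodal point.

By Eq.~(\ref{node}), the point $p^*$ lies over a nodal point. Since $G(p^*)=0$, we have $g<0$ at that point. If a nodal point lies on the boundary of $[0,1]^{n-1}$, then the whole segment over it lies on the boundary of $[0,1]^n$, and Eq.~(\ref{bd}) gives $g>0$. We obtain a contradiction by joining the first point to the boundary along a path of nodal points.

Suppose first that some nonzero $w\in L$ with $Aw=X^*w$ has $w_l=0$ for some $l\ne3$. Then $(Aw)_l=0$ as well, so Eq.~(\ref{nodal}) remains true while $p_l$ decreases to $0$. This is the required path.

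Otherwise, $v_l\ne0$ for all $l\ne3$, and every solution $w\in L$ of $Aw=X^*w$ is a multiple of $v$, since two independent solutions would combine to give a second zero. Choose $w\in L$ independent of $v$, and put
$$v(s):=v\cos s+w\sin s,\qquad0\le s\le\pi.$$
For each $l\neq3$, the planar vector $(v_l(s),(Av(s))_l)$ starts at a nonzero point of the line through the origin with slope $x_l^*$. There are two possibilities. If the vector stays on this line, put $x_l(s):=x_l^*$. If not, it runs through half of an ellipse centred at the origin, and we let $x_l(s)$ be its slope, which varies continuously until it reaches $0$ or $\infty$. The second possibility occurs for at least one $l$, because $Aw\ne X^*w$. Let $s_0$ be the first moment at which some slope reaches $0$ or $\infty$. The points with $p_l=x_l(s)/(1+x_l(s))$, $0\le s\le s_0$, satisfy Eq.~(\ref{nodal}) with the vector $v(s)$, and they form the required path.

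Thus $\Phi=\emptyset$, and the induction is complete.

\section{Necessity}

Let $A$ be $D$-positive. Letting the entries of $D$ outside $\alpha$ tend to zero, we see that every positive row scaling of $A(\alpha)$ has real nonnegative eigenvalues. In particular, $A[\alpha]\ge0$, and if $A$ is a $P$-matrix, its principal submatrices are $D$-positive. The inverse of a $D$-positive matrix is $D$-positive. Since the inverse of the section on $\delta$ given $\gamma$ is a principal submatrix of $A(\gamma\cup\delta)^{-1}$, \emph{all sections of a $D$-positive $P$-matrix are $D$-positive.} Note also that the inverse of a section of $A$ is a section of $A^{-1}$.

A section of order two can be scaled to have equal diagonal entries, and then its eigenvalues are real only if $s_{12}s_{21}\ge0$. By Eq.~(\ref{syl}), a $D$-positive $P$-matrix is therefore GKK.

To treat sections of order three, let $B$ be a real $3\times3$ matrix with positive diagonal and negative off-diagonal entries. With $\pi_{ij}:=b_{ij}b_{ji}$ and $\{i,j,l\}=\{1,2,3\}$, put
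$$y_i:=b_{ii}+\sqrt{\pi_{ij}\pi_{il}/\pi_{jl}}>0,\qquad N:=B-Y,\qquad\mu:=\sqrt{|c(B)|}-\sqrt{|c(B^T)|}.$$
The principal minors of order two of $N$ vanish, so $\adj N$ has zero diagonal. Each off-diagonal entry of $\adj N$ is $\mu$ times a continuous function of $B$. For instance,
$$n_{12}n_{23}-n_{13}n_{22}=\mu\sqrt{|b_{12}b_{23}/b_{31}|}.$$
Moreover, $\det N=2\sqrt{\pi_{12}\pi_{13}\pi_{23}}+c(B)+c(B^T)=-\mu^2$. Hence
\begin{equation}\label{cubic}
\det(B-tY)=-\mu^2-b\,(t-1)^2-y_1y_2y_3\,(t-1)^3,
\end{equation}
where $b:=-(n_{11}y_2y_3+n_{22}y_1y_3+n_{33}y_1y_2)>0$. We shall compare this with Laguerre's inequality: a polynomial $q$ with only real roots $t_k$ satisfies
\begin{equation}\label{lag}
(\log|q|)''(t)=-\sum_k(t-t_k)^{-2}\le0\qquad\text{whenever }t\in\R,\ q(t)\neq0.
\end{equation}

Now let $A$ be a real, $D$-positive, strict GKK matrix, and let $S$ be its section on $\delta$ given $\gamma$, where $\#\delta=3$. Put $K:=\set n\setminus\delta$, and for diagonal matrices $X$ indexed by $K$ define the rational matrix function
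$$S(X):=A(\delta)-A(\delta,K)\bigl(A(K)-X\bigr)^{-1}A(K,\delta).$$
We claim that
\begin{equation}\label{key}
c(S)<0\quad\Longrightarrow\quad c(S)=c(S^T)\quad\text{and}\quad c(S(X))=c(S(X)^T)\ \text{ identically in }X.
\end{equation}

After a similarity by a diagonal matrix of signs, the off-diagonal entries of $S$ are negative. Take $B=S$. The cubic in Eq.~(\ref{cubic}) has only real roots, since $S$ is $D$-positive. If $\mu\ne0$, the second derivative of the logarithm of its modulus at $t=1$ is $2b/\mu^2>0$, contrary to Eq.~(\ref{lag}). So $\mu=0$, which is the first assertion. Write $b_0>0$ for the value of $b$ at $B=S$.

For the second assertion, let $X$ be positive, with
\begin{equation}\label{corner}
x_l\to0\quad(l\in\gamma),\qquad x_l\to\infty\quad(l\in K\setminus\gamma).
\end{equation}
Put $h(t):=\det(A(K)-tX)$. The entries of $h(t)S(tX)$ are bordered determinants, affine in each $tx_l$. After division by $\prod_{l\in K\setminus\gamma}x_l$, the polynomials $h(t)$ and $h(t)S(tX)$ converge coefficientwise to
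$$(-t)^{\#(K\setminus\gamma)}A[\gamma]\qquad\text{and}\qquad(-t)^{\#(K\setminus\gamma)}A[\gamma]\,S.$$
So $(\log|h|)''(1)$ stays bounded, $S(X)\to S$, and the derivatives of $S(tX)$ at $t=1$ tend to zero.

Form $Y$, $N$, and $\mu$ for $B=S(X)$. Then $\mu\to0$. Suppose that $\mu\ne0$ along some sequence satisfying Eq.~(\ref{corner}). As $A$ is $D$-positive, the polynomial
$$\det\bigl(A-t(Y\oplus X)\bigr)=h(t)f(t),\qquad f(t):=\det\bigl(S(tX)-tY\bigr),$$
has only real roots. We have $f(1)=-\mu^2$ and $f''(1)\to-2b_0$. Since $\adj N$ is $O(\mu)$ and has zero diagonal,
$$f'(1)=\tr\Bigl(\adj N\cdot\frac{d}{dt}S(tX)\Big|_{t=1}\Bigr)=o(\mu).$$
Therefore
$$(\log|f|)''(1)=\frac{f(1)f''(1)-f'(1)^2}{f(1)^2}=\frac{2b_0+o(1)}{\mu^2}\longrightarrow+\infty,$$
again contrary to Eq.~(\ref{lag}). So $\mu=0$ for all positive $X$ close enough to the limit in Eq.~(\ref{corner}). These $X$ form a nonempty open set. Thus the rational functions $c(S(X))$ and $c(S(X)^T)$ coincide, and Eq.~(\ref{key}) is proved.

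We can now show that (iii) implies (ii). Assume (iii). Then $A-\epsilon I$ is $D$-positive for some $\epsilon>0$, so the eigenvalues of every $A(\alpha)$ are at least $\epsilon$, and $A$ is a $P$-matrix. Adding a small matrix to the block $A(\delta)$ adds the same matrix to every section on $\delta$. Hence, for a section of order two, the inequality $s_{12}s_{21}\ge0$ survives all small perturbations, and so it is strict. Thus $A$ is strict GKK. If a section of order three had $c(S)<0$, then by Eq.~(\ref{key}) the equality $c(S)=c(S^T)$ would survive a small change of $s_{12}$, which is absurd. So $c(S)>0$. The same argument for $A^{-1}$ gives $c(S^{-1})>0$. This completes the proof of Theorem~\ref{t1}.

\medskip
We turn to Theorem~\ref{t2}. Diagonal similarity preserves $D$-positivity. If $A$ is Hermitian positive definite, then $DA$ is similar to $D^{1/2}AD^{1/2}$. Together with Theorem~\ref{t1}, this proves the `if' part. Conversely, let $A$ be $D$-positive, with no vanishing minor of dispersal at most two. By the beginning of this section, $A$ is strict GKK. In particular, $a_{ij}a_{ji}>0$ for all $i,j$.

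Suppose first that $A$ is real and not coherent. We show that it is diagonally similar to a symmetric matrix, which is then positive definite, being a $P$-matrix. By Theorem~\ref{t1}, $A$ or $A^{-1}$ has a section with $c(S)<0$. By Jacobi's formula for the minors of the inverse, our hypotheses are invariant under inversion, and so is the conclusion. We may therefore assume that $S$ is a section of $A$, and that $\delta=\{1,2,3\}$. So the identity in Eq.~(\ref{key}) holds. Letting all $x_l\to\infty$ gives $c(A(\delta))=c(A(\delta)^T)$. Hence a diagonal similarity makes $A(\delta)$ symmetric.

To extend the symmetry we use the following observation. Let $B$ be symmetric of order three, let $u,v\in\R^3$, and suppose that
\begin{equation}\label{rank1}
c(B+wuv^T)=c(B+wvu^T)\qquad\text{for all }w\in\R.
\end{equation}
Suppose also that $\left(\begin{smallmatrix}B&u\\v^T&*\end{smallmatrix}\right)$ has no vanishing minor with disjoint row and column sets. Then $u$ and $v$ are proportional. Indeed, the left side of Eq.~(\ref{rank1}) vanishes at $w=-b_{12}/(u_1v_2)$. So one of the factors
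$$b_{21}+wu_2v_1,\qquad b_{32}+wu_3v_2,\qquad b_{13}+wu_1v_3$$
of the right side vanishes there. The second would give $b_{32}u_1=b_{12}u_3$, and the third $b_{13}v_2=b_{12}v_3$. Both are excluded by the assumption on minors. So the first factor vanishes, that is, $u_1v_2=u_2v_1$. The other pairs of indices are treated in the same way.

Fix $l\in K$ and let all other entries of $X$ tend to infinity. Then $S(X)$ becomes $A(\delta)+wA(\delta,\{l\})A(\{l\},\delta)$, with $w=1/(x_l-a_{ll})$. By the observation, the column $A(\delta,\{l\})$ is proportional to the transpose of the row $A(\{l\},\delta)$. The factor is positive, since $a_{1l}a_{l1}>0$. A diagonal similarity acting on the indices in $K$ makes the two equal, for every $l$. Denote their common value by $a^l$.

Now fix distinct $l,m\in K$ and keep only $x_l$ and $x_m$ finite. Eliminating the index $m$ first, with $w':=1/(x_m-a_{mm})$, we obtain Eq.~(\ref{rank1}) for
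$$B=A(\delta)+w'a^m(a^m)^T,\qquad u=a^l+w'a_{ml}\,a^m,\qquad v=a^l+w'a_{lm}\,a^m.$$
For small $w'\ne0$ the assumption on minors still holds, so $u$ and $v$ are proportional. The vectors $a^l$ and $a^m$ are independent, since $A[\{1,2\},\{l,m\}]\ne0$. Hence $a_{lm}=a_{ml}$, and $A$ is symmetric.

Finally, let $A$ be complex. It is enough to show that $A$ is diagonally similar to a real or a Hermitian matrix. If $n\le3$, a diagonal similarity makes $a_{1j}=a_{j1}>0$ for all $j$, which settles the case $n\le2$. For $n=3$, the numbers $a_{23}a_{32}$ and $a_{23}+a_{32}$ are then real, because the principal minors are. So $a_{23}$ and $a_{32}$ are real or conjugate.

For $n\ge4$ we use a theorem of Loewy \cite{L}. \emph{Let $A$ be irreducible of order $n\ge4$, and suppose that, for every partition $\set n=\alpha\cup\beta$ with $\#\alpha,\#\beta\ge2$, one of $A(\alpha,\beta)$, $A(\beta,\alpha)$ has rank at least two. Then every matrix with the same principal minors as $A$ is diagonally similar to $A$ or to $A^T$.} Our $A$ meets these conditions, and $\bar A$ has the same principal minors. So there is a nonsingular $\Delta=\diag(d_i)$, with $d_1=1$, such that $\bar A=\Delta A\Delta^{-1}$ or $\bar A=\Delta A^T\Delta^{-1}$. In the first case all $|d_i|=1$, and $\Delta^{1/2}A\Delta^{-1/2}$ is real. In the second case $d_i/d_j=|a_{ij}|^2/(a_{ij}a_{ji})>0$, and $\Delta^{-1/2}A\Delta^{1/2}$ is Hermitian. This completes the proof of Theorem~\ref{t2}.

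\section{Counterexample}

The first assertion of Theorem~\ref{t3} was proved in Section~2. For the second, we attach an $M$-matrix to each end of a totally positive matrix of order three.

Let $T$ be totally positive, with indices $1,2,3$. Let $M$ be a nonsingular $M$-matrix of order $m+1$ with negative off-diagonal entries. Take two disjoint sets $J_1,J_3$ of $m$ new indices each. Let $\widetilde A$ be the sum of three matrices, each padded with zeros: $T$, a copy of $M$ indexed by $\{1\}\cup J_1$, and a copy of $M$ indexed by $\{3\}\cup J_3$. In both copies, the first index of $M$ is the one shared with $T$. Let $A$ be the Schur complement of $\widetilde A(\{1,3\})$ in $\widetilde A$. It has order $2m+1$.

We check that $A$ is half coherent. Let $\alpha$ be a nonempty set of indices of $A$. Put $\tilde\alpha:=\alpha\cup\{1,3\}$, $J:=\alpha\setminus\{2\}$, and $\kappa:=\tilde\alpha\setminus J$. The block $\widetilde A(J)$ is a direct sum of $M$-matrices with positive inverses. Its Schur complement $C$ in $\widetilde A(\tilde\alpha)$ is obtained from $T(\kappa)$ by adding positive numbers, namely Schur complements in $M$, to the first and last diagonal entries. This operation preserves total positivity. Hence $\widetilde A[\tilde\alpha]>0$, and $C^{-1}$ has a strict checkerboard sign pattern $(\varepsilon_i\varepsilon_j)_{i,j\in\kappa}$. Now
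$$\widetilde A(\tilde\alpha)^{-1}=\begin{pmatrix}C^{-1}&C^{-1}Q\\Q'C^{-1}&\widetilde A(J)^{-1}+Q'C^{-1}Q\end{pmatrix},\qquad
\begin{aligned}Q&:=-\widetilde A(\kappa,J)\widetilde A(J)^{-1},\\Q'&:=-\widetilde A(J)^{-1}\widetilde A(J,\kappa).\end{aligned}$$
For $j\in J\cap J_i$, $i=1,3$, column $j$ of $Q$ and row $j$ of $Q'$ have a single nonzero entry, which is positive and stands in position $i$. Giving $j$ the sign $\varepsilon_i$, we see that $\widetilde A(\tilde\alpha)^{-1}$ is positive up to signs. So is its principal submatrix $A(\alpha)^{-1}$. Also $A[\alpha]=\widetilde A[\tilde\alpha]/\widetilde A[\{1,3\}]>0$. Thus $A$ is half coherent.

It remains to choose $T$, $M$, and a positive $X$ so that $\det(A+zX)=0$ for some $z$ with $\Re z>0$. The half coherent matrix $X^{-1}A$ then has the eigenvalue $-z$.

Consider the function $\varphi(z):=-(1-e^{-z})^2/z$. For real $\theta>0$,
$$\varphi(i\theta)=\frac{4\sin^2(\theta/2)}{\theta}\,e^{-i(\theta+\pi/2)}.$$
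On a short segment of the imaginary axis around $3\pi i/2$, we have $\Re\varphi>0$, and $\Im\varphi$ has opposite signs at the two ends. The same is true after a small shift of the segment to the right. So there is a point $z_0$ with $\Re z_0>0$ and $d:=\varphi(z_0)>0$. It is a zero of
\begin{equation}\label{lim}
dz+(1-e^{-z})^2.
\end{equation}

For $\epsilon>0$, let $X$ have the entry $\epsilon^2d$ at the index $2$, and the entries $\epsilon/m$ on $J_1\cup J_3$. Let $R(z)$ be the Schur complement of the last $m\times m$ block in $M+z\diag(0,\epsilon/m,\dots,\epsilon/m)$. It is analytic for $\Re z>0$. Eliminating $J_1$ and $J_3$ shows that $\det(A+zX)$ vanishes there whenever
\begin{equation}\label{core}
\det\bigl(T+\diag(R(z),\,\epsilon^2dz,\,R(z))\bigr)=0.
\end{equation}
Take first the degenerate matrices
$$T_0:=\begin{pmatrix}1&1&1\\1&1&1\\0&1&1\end{pmatrix},\qquad M_0:=\epsilon(I-\Pi),$$
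where $\Pi$ is the matrix of a cyclic permutation of length $m+1$. For them, $R(z)=\epsilon\bigl(1-(1+z/m)^{-m}\bigr)$, and the determinant in Eq.~(\ref{core}) equals
$$\epsilon^2dz\,(1+R(z))^2+R(z)^2.$$
Divided by $\epsilon^2$, this converges to the function in Eq.~(\ref{lim}), uniformly near $z_0$, as $m\to\infty$ and $\epsilon\to0$. By Hurwitz's theorem, we can fix $m$ and $\epsilon$ so that it has an isolated zero with $\Re z>0$.

Such a zero persists under small changes of $T_0$ and $M_0$. All minors of $T_0$ are nonnegative, so $T_0$ is a limit of totally positive matrices, by Whitney's density theorem \cite{W}. The matrix $M_0$ is a limit of nonsingular $M$-matrices with negative off-diagonal entries. Hence Eq.~(\ref{core}) has a solution with $\Re z>0$ for some admissible $T$ and $M$. This completes the proof of Theorem~\ref{t3}.

\paragraph{Remark}
Here is a coherent matrix to which none of the theorems of Carlson, Kotelyanskii, and Kushel applies. Let $(s_1,\dots,s_5):=(-2,-1,0,1,2)$, let $W$ be the nonsingular $5\times5$ matrix with rows $(1,\ s_i,\ s_i^2,\ 2s_i^4+s_i^3,\ s_i^3)$, and put
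$$A:=W\left(1\oplus\epsilon\begin{pmatrix}16&1\\-1&2\end{pmatrix}\oplus\epsilon^2\oplus\epsilon^3\right)W^T,\qquad\epsilon>0\text{ small}.$$
Write $V_\alpha>0$ for the Vandermonde determinant of the $s_i$, $i\in\alpha$, and $\sigma_\alpha$ for their sum. By the Cauchy--Binet formula, $\det A>0$ and
$$\frac{A[\alpha,\beta]}{V_\alpha V_\beta}=\begin{cases}
1+O(\epsilon)&\text{if }\#\alpha=1,\\
\epsilon\,(16+2\sigma_\alpha\sigma_\beta+\sigma_\beta-\sigma_\alpha)+O(\epsilon^2)&\text{if }\#\alpha=2,\\
33\epsilon^2+O(\epsilon^3)&\text{if }\#\alpha=3,\\
33\epsilon^4(1+2\sigma_\alpha)(1+2\sigma_\beta)+O(\epsilon^5)&\text{if }\#\alpha=4.
\end{cases}$$
For intersecting pairs, $|\sigma_\alpha-\sigma_\beta|\le4$, so the coefficient of $\epsilon$ in the second line is at least $4$. Thus $A$ is coherent, with $\chi(\alpha)=\sgn(1+2\sigma_\alpha)$ for $\#\alpha=4$ and $\chi(\alpha)=1$ otherwise. By Theorem~\ref{t1}, every $DA$ has five distinct positive eigenvalues.

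On the other hand, $A[\{1,2\},\{4,5\}]\sim4\epsilon$ and $A[\{4,5\},\{1,2\}]\sim-8\epsilon$. So $A$ is not sign-symmetric, and its second compound is not positive up to signs. Nor does any similarity by a signed permutation make all its almost principal minors positive. The signs would have to be constant, since the entries of $A$ are positive. For distinct $i,j,k$, the inequality $a_{ij}a_{jk}>a_{ik}a_{jj}$ holds exactly when $j$ lies between $i$ and $k$, so the permutation would have to preserve or reverse the order. In either case some minors of order four remain negative.

\end{document}
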